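\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ordz}{\operatorname{ord}_{z=0}}

\begin{document}
\title{ZERO ORDER ESTIMATES IN ALL MULTIDEGREES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zorin's formal multiplicity lemma bounds the order of vanishing of $P(z,f_1,\dots,f_n)$ under a hypothesis on stable ideals. For functional equations its bound exceeds the number of coefficients of $P$ by a factor of about $\deg_XP/\deg_zP$ when the degree in $z$ is small. We replace this factor by an arbitrarily small power of it, allow each variable its own degree, and assume nothing about stable ideals. The result holds in characteristic zero for systems of differential transcendence degree at most one. It covers all first order Mahler, $q$-difference and shift equations, linear or not, with any number of derivatives and of differentially algebraic functions adjoined. It also covers differential-difference equations such as the pantograph equation, for which no finite closed system need exist. For a single solution of a linear functional equation of arbitrary order we obtain an estimate whose exponents do not depend on that order.
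\end{abstract}

\section{Introduction}

\subsection{General background}

Let $\kk$ be a field and let $f_1,\dots,f_n\in\kk[[z]]$ be algebraically independent over $\kk(z)$. Most proofs of algebraic independence for values of such series need an upper bound for $\ordz P(z,f)$, where $P\in\kk[z,X_1,\dots,X_n]$ is non-zero. By linear algebra, some $P$ with partial degrees at most $d_0,d_1,\dots,d_n$ satisfies
\begin{equation}\label{dirichlet}
\ordz P(z,f)\ge (d_0+1)(d_1+1)\cdots(d_n+1)-1 .
\end{equation}
A multiplicity estimate is optimal when it matches this count up to a constant factor.

For solutions of algebraic differential systems with the $D$-property, Nesterenko \cite{Nes} proved the optimal bound $K(\deg_zP+1)(\deg_XP+1)^n$. Under the same hypothesis Binyamini \cite{Bin} obtained bounds in terms of Newton polytopes, and hence in all multidegrees. A version that counts zeros in a compact set was recently given by Binyamini and Salant \cite{BS}.

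Now consider a functional system
\begin{equation}\label{system}
f_i(p(z))=\frac{A_i(z,f_1(z),\dots,f_n(z))}{A_0(z,f_1(z),\dots,f_n(z))},\qquad i=1,\dots,n,
\end{equation}
where the $A_i$ are polynomials and $p\in\kk(z)$ vanishes at $0$. Such systems were treated by Nishioka \cite{Nis} and T\"opfer \cite{Top}. Zorin's formal multiplicity lemma \cite{Z1}, extended in \cite{Z2} to algebraically dependent functions, deals with both kinds of system at once. Under a hypothesis on the ideals stable under the associated transformation of the polynomial ring, it gives
\begin{equation}\label{zorin}
\ordz P(z,f)\le K\,(\deg_zP+1+\epsilon\deg_XP)(\deg_XP+1)^n,
\end{equation}
with $\epsilon=0$ for differential systems and $\epsilon=1$ for \eqref{system}. Zorin verified the hypothesis for linear systems with $\ordz p\ge2$.

Even when the hypothesis on stable ideals holds, two restrictions remain. First, the functions must form a closed system for one transformation. Secondly, the bound with $\epsilon=1$ matches \eqref{dirichlet} only when $\deg_zP$ is at least of the order of $\deg_XP$. For instance, take $f=\sum z^{2^j}$ and $P=A(X)+zB(X)$ of degree $d$ in $X$. The bound is of order $d^2$, although $P$ has only $2d+2$ coefficients. The reason is that a single substitution \eqref{system} can raise the degree in $z$ to the size of $\deg_XP$. We know of no general estimate that avoids this loss.

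\subsection{Presentation of results}

From now on $\kk$ has characteristic zero, $p\in\kk(z)$ is non-constant, $p(0)=0$, and no iterate of $p$ equals $z$. This includes $p=z^\delta$ with $\delta\ge2$, $p=qz$ with $q$ not a root of unity, and $p=z/(1+z)$, which is the shift at infinity. Our principal result is Theorem~\ref{main}. Here is a simpler form of it.

\begin{theorem}[Multiplicity lemma, simplified version]\label{simple}
Let $u\in\kk[[z]]$ satisfy an equation
\begin{equation}\label{eqn}
\Phi\bigl(z,u(z),u'(z),\dots,u^{(r)}(z),u(p(z))\bigr)=0,
\end{equation}
where $\Phi$ is any non-zero polynomial. Let $f_1,\dots,f_n\in\kk[[z]]$ be algebraically independent over $\kk(z)$ and differentially algebraic over $\kk(z,u,u',\dots)$. For every $\eta>0$ there is a constant $K$ such that every non-zero $P$ satisfies
\begin{equation}\label{simplebound}
\ordz P(z,f_1,\dots,f_n)\le K\,(\deg_zP+1)\prod_{i=1}^n(\deg_{X_i}P+1)^{1+\eta}.
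\end{equation}
\end{theorem}

By \eqref{dirichlet} this is optimal in every multidegree, apart from $\eta$. There is no condition on stable ideals, and the $f_i$ need not form a closed system. For closed systems the estimate can be compared directly with \eqref{zorin}.

\begin{theorem}\label{closed}
Let $f_1,\dots,f_n\in\kk[[z]]$ be algebraically independent over $\kk(z)$, with each $f_i(p(z))$ algebraic over $\kk(z,f_1,\dots,f_n)$. Suppose that their differential transcendence degree over $\kk(z)$ is at most one, as is always the case for $n=1$. For every $\eta>0$ there is a constant $K$ such that every non-zero $P$ satisfies
\begin{equation}\label{closedbound}
\ordz P(z,f)\le K\,(\deg_zP+1)(\deg_XP+1)^n\Bigl(1+\frac{\deg_XP}{\deg_zP+1}\Bigr)^{\eta}.
\end{equation}
\end{theorem}

Zorin's conditional bound \eqref{zorin} is the case $\eta=1$. In the example above, $d^2$ becomes $d^{1+\eta}$.

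The natural goal is \eqref{simplebound} with $\eta=0$, for any algebraically independent subfamily of a solution of any system \eqref{system}. We have neither proved nor disproved this. Our argument needs $\eta>0$ and differential transcendence degree at most one, and it does not give an effective $K$. Without a restriction on the differential transcendence degree we prove the following.

\begin{theorem}\label{linear}
Let $f\in\kk[[z]]$ be transcendental over $\kk(z)$ and satisfy $\sum_{j=0}^ra_j(z)f(p^{\circ j}(z))=b(z)$, where $a_j,b\in\kk[z]$ and the $a_j$ are not all zero. There is a constant $K$ such that every non-zero $P\in\kk[z,X]$ satisfies
\[
\ordz P(z,f)\le K\,(\deg_zP+1)(\deg_XP+1)^2 .
\]
\end{theorem}

For Mahler functions, the bound that comes from the whole linear system \cite{Nis,Z1,Z2} is $K(\deg_zP+\deg_XP+1)(\deg_XP+1)^t$, where the transcendence degree $t$ can be as large as $r$. In Coons's explicit estimate \cite{Coo} the exponent also grows with $r$.

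The main idea in the proof of Theorem~\ref{main} is to lower the degree before substituting. An algebraic function of large degree satisfies a differential equation of much smaller degree. This was used for rational approximation by Osgood \cite{Osg} and Schmidt \cite{Sch}, following Kolchin \cite{Kol}; a related lifting to jets appears in \cite{ESZ}. We apply it to the hypersurface $P=0$. If $P(z,f)$ vanishes to too high an order, we obtain a differential polynomial of very small degree which also does so, and for that polynomial the substitution costs little. We then linearize along an obstructing variety, and reach a contradiction by comparing indicial polynomials.

\section{Framework, definitions and first properties}

\subsection{General framework}\label{framework}

We may assume $\kk=\CC$. Indeed, the data of each theorem, the relations expressing its hypotheses and a sequence of counterexamples are defined over a countable field. This field embeds in $\CC$, and extending the constants preserves algebraic independence of power series.

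Put $\LL=\CC((z))$ and write $v$ for $\ordz$, extended to Puiseux series. Let $p=qz^\delta+\cdots$ with $q\ne0$, and set
\[
\theta=z\frac{d}{dz},\qquad \sigma y=y\circ p,\qquad \upsilon=\frac{zp'}{p}=\delta+O(z),\qquad\text{so that}\quad \theta\sigma=\upsilon\,\sigma\theta .
\]
The \emph{closure} of a subfield of $\LL$ means its algebraic closure inside $\LL$. For a finite tuple $u$ in $\LL$, let $E(u)$ be the closure of the field generated by the constants, $z$ and all the derivatives of the $u_i$. Let $\rho(u)$ be its differential transcendence degree over the field of rational functions.

For a field $\CC(z)\subset F\subset\LL$ we write $\Omega_F$ for the space of K\"ahler differentials $\Omega_{F/\CC(z)}$. If $F$ is stable under $\theta$ or $\sigma$, then that operator acts on $\Omega_F$ and commutes with $d$.

We shall argue by contradiction with a sequence of polynomials. To avoid repeated passage to subsequences, fix a non-principal ultrafilter on $\mathbb N$. A \emph{variable} number, series, polynomial or variety is a sequence of such objects, and a \emph{fixed} one is a constant sequence. A relation between variable objects is understood to hold for a set of indices in the ultrafilter.

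We write $a=O(b)$ if $|a|\le Cb$ for some fixed $C$, and $a=o(b)$ if $|a|\le\varepsilon b$ for every fixed $\varepsilon>0$. For positive $a,b$, either $a=o(b)$ or $b=O(a)$. A bounded variable integer is fixed. We call $m$ \emph{unlimited} if $1=o(m)$. Finally, $a\gtrsim b$ means that $a\ge(1-\varepsilon)b$ for every fixed $\varepsilon>0$, and $a\sim b$ means that $a\gtrsim b\gtrsim a$.

\subsection{Rings of controlled degree}

Let $\CC(z)\subset F\subset\LL$ be a fixed field with a fixed transcendence basis $x_0=z,x_1,x_2,\dots$ over $\CC$, finite or countable, contained in $z\CC[[z]]$. Let $D=(D_0,D_1,\dots)$ be variable positive integers. A \emph{$D$-polynomial} is a variable polynomial in a fixed finite set of the indeterminates $X_0,X_1,\dots$, of degree $O(D_i)$ in each $X_i$. We need a similar notion for elements algebraic over $\CC(x)$.

\begin{definition}
An \emph{admissible list} consists of fixed series $y_1,\dots,y_t\in F\cap\CC[[z]]$ and variable positive integers $n_1,\dots,n_t$, such that each $y_j$ is algebraic over the field generated over $\CC$ by those $x_i$ for which $n_j=O(D_i)$. Its \emph{span} is the variable vector space of all $Q(y_1,\dots,y_t)$ with $Q\in\CC[Y_1,\dots,Y_t]$ and $\deg_{Y_j}Q\le n_j$. We let $\A(F,D)$ be the set of variable series $z^{-c}a$, where $c$ is a fixed integer and $a$ lies in the span of some admissible list.
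\end{definition}

Lists can be concatenated, so $\A=\A(F,D)$ is a ring containing $F$. By the chain rule it is stable under every $\CC$-derivation of $F$, in particular under $\partial_i=\partial/\partial x_i$. For $a\in\A$ we have $da=\sum_{i\ge1}\partial_ia\,dx_i\in\A\otimes_F\Omega_F$.

\begin{lemma}\label{size}
For each admissible list there is a $D$-polynomial $c$, a product of powers of fixed non-zero polynomials, with the following property. For every $a$ in the span, $c(x)a$ is a root of a monic polynomial of fixed degree whose coefficients are $D$-polynomials in $x$. If the basis is $x_0,\dots,x_N$, the span has dimension $O(D_0\cdots D_N)$.
\end{lemma}

\begin{proof}
For each $j$ choose a fixed non-zero polynomial $c_j$ in those $x_i$ with $n_j=O(D_i)$, such that $\tilde y_j=c_jy_j$ satisfies a monic equation, of degree $r_j$ say, whose coefficients are polynomials in the same $x_i$. Put $c=\prod c_j^{n_j}$. Reducing a power $\tilde y_j^{\,k}$ with $k=O(n_j)$ by this equation produces coefficients of degree $O(n_j)$ in those $x_i$ only. Hence multiplication by $c(x)a$ sends each monomial $\prod\tilde y_j^{\,k_j}$ with $k_j<r_j$ to a linear combination of such monomials. Its coefficients are $D$-polynomials, with degree bounds independent of $a$. The determinant trick gives the equation, and the image of the monomial $1$ gives the dimension.
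\end{proof}

\subsection{Separating points}

Let $m$ be unlimited. Let $\alpha=(\alpha_i)$ be a family of variable Puiseux series with $\alpha_0=z$ and $v(\alpha_i-x_i)\gtrsim m$ for all $i$.

A fixed $y\in F$ is a simple root of its minimal polynomial over $\CC(x)$. After we substitute $\alpha$ for $x$, Hensel's lemma gives exactly one root $y(\alpha)$ for which $v(y(\alpha)-y)$ exceeds every fixed number. Using primitive elements, one sees that $y\mapsto y(\alpha)$ is a homomorphism. The ideal of relations among finitely many fixed elements has a fixed finite set of generators, so this homomorphism extends to $\A$ by $Q(y)\mapsto Q(y(\alpha))$. For all $a\in\A$ we have
\begin{equation}\label{taylor}
v\Bigl(a(\alpha)-a-\sum_{i\ge1}(\alpha_i-x_i)\,\partial_ia\Bigr)\gtrsim 2m,\qquad\text{and so}\quad v(a(\alpha)-a)\gtrsim m .
\end{equation}
For fixed $a$ this is the first step of Newton's iteration. For $a=Q(y)$ it follows by Taylor's formula, whatever the degree of $Q$, because $v(y_j)\ge0$.

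\begin{definition}
The pair $(\alpha,m)$ is a \emph{separating point} for $\A$ if every $a\in\A$ satisfies either $a(\alpha)=0$ or $v(a)=o(m)$. Its \emph{ideal} is the prime ideal $\fp=\{a\in\A: a(\alpha)=0\}$.
\end{definition}

By \eqref{taylor}, for $a\in\A$ we then have
\begin{equation}\label{gap}
a\in\fp\iff v(a)\gtrsim m,\qquad\qquad a\notin\fp\iff v(a)=o(m).
\end{equation}
A separating point for $\A$ gives, by restriction, one for any subring of the form $\A(F',D')$.

\begin{lemma}\label{test}
If every $D$-polynomial $Q$ satisfies $Q(\alpha)=0$ or $v(Q(x))=o(m)$, then $(\alpha,m)$ is separating.
\end{lemma}

\begin{proof}
Let $a$ lie in the span of an admissible list, with $a(\alpha)\ne0$. By Lemma~\ref{size}, $c(\alpha)a(\alpha)$ is a non-zero root of a monic polynomial with coefficients $B_i(\alpha)$, where the $B_i$ are $D$-polynomials. All these series have non-negative order. The root divides the last non-zero coefficient, whose order is $o(m)$. Thus $v(a(\alpha))=o(m)$, and $v(a)=o(m)$ by \eqref{taylor}.
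\end{proof}

\section{Transference lemma and linearization}

In this section the transcendence basis $x_0,\dots,x_N$ is finite, with $N\ge1$, and no functional equation is assumed. We let $\cL$ be the very ample bundle $\OO(D_0,\dots,D_N)$ on $Y=(\mathbb P^1)^{N+1}\supset\CC^{N+1}$.

The first statement plays the role that Philippon's transference lemma \cite{Phi} has in \cite{Z1}. Its proof is Nesterenko's descent on the dimension, written with Samuel multiplicities as in \cite{Bin}. We use the following standard facts \cite[Chapters 6 and 11]{HS}. The Samuel multiplicity is additive over components counted with their lengths. It equals the colength for a parameter ideal of a Cohen--Macaulay ring. It depends only on the integral closure of the ideal. Integral dependence in a local ring of a complex variety can be tested on formal arcs.

\begin{proposition}[Transference]\label{transfer}
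Let $P\ne0$ be a $D$-polynomial such that $D_0\cdots D_N=o(v(P(x)))$. Then $\A(F,D)$ has a separating point $(\alpha,m)$ with $P(\alpha)=0$.
\end{proposition}

\begin{proof}
Put $\omega=v(P(x))$ and choose polynomials $\tilde x_i\equiv x_i \bmod z^{\omega+1}$. Let $\fa$ be the ideal generated by $X_0^\omega$ and the $X_i-\tilde x_i(X_0)$, $1\le i\le N$. For an irreducible variety $W\subset\CC^{N+1}$, let $e(W)$ be the multiplicity of $\fa$ in $\OO_{W,0}$, with $e(W)=0$ if $0\notin W$. Let $\deg W\ge1$ be the degree of the closure of $W$ with respect to $\cL$. Extend both functions additively to cycles.

Modulo $P$, the ideal $\fa$ is locally generated by the $N$ elements $X_i-\tilde x_i$ and has colength $\omega$. Hence $e(\operatorname{div}P)=\omega$, whereas $\deg(\operatorname{div}P)=O(D_0\cdots D_N)$. So there is a variable irreducible $W\subset\{P=0\}$ with $\deg W=o(e(W))$. Choose one of the least possible dimension. It is not a point, since a point has $e\le1$.

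Let $\tau$ be the supremum of $\min_iv(\alpha_i-x_i)$ over the Puiseux points $\alpha$ of $W$ with $\alpha_0=z$ and all $v(\alpha_i)>0$. Put $\tau=0$ if there is no such point. Since $P(\alpha)=0$, we have $\tau\le\omega$. We claim that
\begin{equation}\label{claim}
c\,v(Q(x))<\max(\tau,1)
\end{equation}
for every fixed integer $c\ge1$ and every $D$-polynomial $Q$ that does not vanish on $W$.

Suppose instead that $j=c\,v(Q(x))\ge\max(\tau,1)$. An arc on $W$ at the origin either kills $X_0$ or can be reparametrized as one of the points $\alpha$ above. In both cases $X_0^j$ lies in the ideal generated by $\fa$ along the arc. So $X_0^j$ is integral over $\fa$ in $\OO=\OO_{W,0}$, and so is $Q^c\in\fa+(X_0^j)$. The ideal $\fb=\fa+(Q^c)$ of $\OO$ therefore has multiplicity $e(W)$. Since $\fb^{k-1}\subset(\fb^k:Q^c)$,
\[
\operatorname{length}\OO/(\fb^k+(Q^c))\ge\operatorname{length}\OO/\fb^k-\operatorname{length}\OO/\fb^{k-1}.
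\]
Letting $k\to\infty$ gives $c\,e(W\cdot\operatorname{div}Q)\ge e(W)$. On the other hand $\deg(W\cdot\operatorname{div}Q)=O(\deg W)$, because $Q$ is a section of a fixed power of $\cL$. Some component of this intersection then contradicts the minimality of $W$. This proves \eqref{claim}.

Applying \eqref{claim} to a coordinate that does not vanish on $W$ shows that $\tau$ is unlimited. Choose a point $\alpha$ as above with $m=\min_iv(\alpha_i-x_i)\ge\tau/2$. By \eqref{claim} and Lemma~\ref{test}, it is separating.
\end{proof}

To linearize we need reduced equations of controlled degree. We obtain them by a standard use of vanishing theorems, which goes back to Esnault and Viehweg \cite{EV}.

\begin{lemma}\label{reduced}
Let $W\ne\CC^{N+1}$ be an irreducible component of the zero set of some polynomials of degrees at most $D_i$ in $X_i$. Then the polynomials of degrees at most $(2N+3)D_i$ that vanish on $W$ generate the maximal ideal of the local ring of $\CC^{N+1}$ along $W$.
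\end{lemma}

\begin{proof}
Let $\fb\subset\OO_Y$ be the base ideal of the given polynomials, viewed as sections of $\cL$. Let $c\le N+1$ be its log canonical threshold at the generic point of $W$, and let $\mathcal J=\mathcal J(\fb^c)$ be the multiplier ideal. At that point $\mathcal J$ is the maximal ideal. Indeed, on a log resolution it prescribes vanishing to order one along at least one divisor with centre $W$, and prescribes no higher order.

Since $\fb\otimes\cL$ is globally generated, Nadel's theorem \cite[Section 9.4]{Laz} gives $H^i(Y,\omega_Y\otimes\cL^j\otimes\mathcal J)=0$ for $i>0$ and all integers $j>c$. Hence $\mathcal F=\omega_Y\otimes\cL^{2N+3}\otimes\mathcal J$ satisfies $H^i(Y,\mathcal F\otimes\cL^{-i})=0$ for all $i>0$. By Mumford's theorem \cite[Section 1.8]{Laz}, such a sheaf is globally generated. Its sections are polynomials of the required degrees.
\end{proof}

\begin{proposition}\label{sharp}
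Let $(\alpha,m_0)$ be a separating point for $\A(F,D)$ with ideal $\fp\ne0$. Then there is a separating point $(\beta,m)$ with the same ideal, such that the $\beta_i$ are power series and $v(a)=m$ for some $a\in\fp$.
\end{proposition}

\begin{proof}
For fixed $C$, let $Z_C$ be the zero set of all polynomials of degrees at most $CD_i$ that vanish at $\alpha$. By Lemma~\ref{size}, applied to a non-zero element of $\fp$, we have $Z_C\ne\CC^{N+1}$ for large $C$. The least codimension of a component of $Z_C$ through $\alpha$ is non-decreasing in $C$. So it has the same value $r\ge1$ for all fixed $C\ge C_0$, where $C_0$ is a fixed integer.

Put $C_1=(N+1)(2N+3)C_0$, and let $W$ be a component of $Z_{C_1}$ of codimension $r$ through $\alpha$. It is also a component of $Z_{C_0}$. Lemma~\ref{reduced} gives $Q_1,\dots,Q_r$ of degrees at most $(2N+3)C_0D_i$ which vanish on $W$ and have independent differentials at its generic point. As $X_0$ is not constant on $W$, we may renumber the other variables so that
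\[
\Delta=\det(\partial Q_j/\partial X_i)_{1\le i,j\le r}
\]
does not vanish on $W$. The degrees of $\Delta$ are at most $C_1D_i$ and $W\subset Z_{C_1}$, so $\Delta(\alpha)\ne0$. Thus $W$ is the only component of $\{Q_1=\dots=Q_r=0\}$ through $\alpha$. It follows that every $D$-polynomial that vanishes at $\alpha$ vanishes on $W$. Otherwise, for large $C$, all the components of $Z_C$ through $\alpha$ would have codimension greater than $r$.

Put $m=\min_jv(Q_j(x))\gtrsim m_0$ and $h=v(\Delta(x))=o(m_0)$. Suppose that the $\alpha_i$ lie in $\CC[[z^{1/k}]]$, and work in the complete domain $\CC[t][[z^{1/k}]]$. Set $X_0=z$ and $X_i=x_i+t(\alpha_i-x_i)$ for $i>r$. At $X_i=x_i$ $(1\le i\le r)$, the $Q_j$ have order greater than $2h$ and $\Delta$ is $z^h$ times a unit. Newton's iteration gives a solution $X(t)$ of $Q_1=\dots=Q_r=0$. For each value of $t$, it is the only solution with $v(X_i-x_i)>h$ for $1\le i\le r$.

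In particular $X(1)=\alpha$. Also $\beta=X(0)$ consists of power series with $v(\beta_i-x_i)\ge m-h\gtrsim m$. Since the ring is a domain, $X(t)$ lies on a single component of $\{Q_1=\dots=Q_r=0\}$. This component contains $\alpha$, so it is $W$. Hence $\beta\in W$.

Every $D$-polynomial therefore vanishes at $\beta$ or has order $o(m_0)$ at $x$. By Lemma~\ref{test}, $(\beta,m_0)$ is separating, and by \eqref{gap} its ideal is $\fp$. The same then holds for $(\beta,m)$.
\end{proof}

For unlimited $m$ we define two quotients of groups of variable Laurent series, in which $\varepsilon$ ranges over the fixed positive numbers:
\[
\K_m=\frac{\{y:\ v(y)\ge-\varepsilon m\text{ for all }\varepsilon\}}{\{y:\ v(y)\ge\varepsilon m\text{ for some }\varepsilon\}},\qquad
\N_m=\frac{\{y:\ v(y)\ge(1-\varepsilon)m\text{ for all }\varepsilon\}}{\{y:\ v(y)\ge(1+\varepsilon)m\text{ for some }\varepsilon\}} .
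\]
The first is a field containing $\LL$, and the second is a vector space over it. They do not change if $m$ is replaced by $m'\sim m$. The operators $\theta$ and $\sigma$ act on both. A non-zero element $y$ of either has a well defined order $v(y)$ and leading coefficient $\operatorname{lc}(y)$.

\begin{corollary}[Linearization]\label{lin}
In Proposition~\ref{sharp}, the ring $\A/\fp$ embeds in $\K_m$. Let $U\subset\K_m\otimes_F\Omega_F$ be the subspace spanned by the $da$ with $a\in\fp$. There is a non-zero $\K_m$-linear map $\ell:U\to\N_m$ with $\ell(da)=a$ for all $a\in\fp$.
\end{corollary}

\begin{proof}
The embedding follows from \eqref{gap}. Put $\ell(dx_i)=x_i-\beta_i$ and restrict to $U$. For $a\in\fp$ we have $a(\beta)=0$, so $\ell(da)=a$ by \eqref{taylor}. This is non-zero when $v(a)=m$.
\end{proof}

\section{Absence of resonances}

We now show that a map such as $\ell$ cannot commute with the operators of a fixed equation. In this section $m$ is unlimited, $\K=\K_m$ and $\N=\N_m$. We assume that
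\begin{equation}\label{normal}
\text{if $\delta=1$ and $q$ is a root of unity, then $q=1$.}
\end{equation}
For $M=\sum a_i\theta^i\in\K[\theta]$ put $M^\sigma=\sum\sigma(a_i)(\upsilon^{-1}\theta)^i$, so that $\sigma M=M^\sigma\sigma$.

\begin{lemma}\label{indicial}
Let $L\in\LL[\theta]$ be fixed and non-zero. Let $M,L'\in\K[\theta]$ with $M\ne0$, and let $y\in\N$. Then $y=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $L=L'M$ and $L'y=0$;
\item[(b)] $M^\sigma L=L'M$ and $L'y=\sigma y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A=\sum a_i\theta^i\ne0$ put $v(A)=\min v(a_i)$, and let $\chi_A(X)=\sum_{v(a_i)=v(A)}\operatorname{lc}(a_i)X^i$ be the indicial polynomial. Then
\[
v(AB)=v(A)+v(B),\qquad \chi_{AB}(X)=\chi_A(X+v(B))\,\chi_B(X).
\]
Suppose that $y\ne0$. Then $Ay$ has order at least $v(A)+v(y)$, and its coefficient in that order is $\chi_A(v(y))\operatorname{lc}(y)$. The integer $\xi=v(y)-v(M)\sim m$ is unlimited.

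In case (a) we get $\chi_L(\xi)=\chi_{L'}(v(y))\chi_M(\xi)=0$. This is impossible because $\chi_L$ is fixed and non-zero.

In case (b) we have $v(M^\sigma)=\delta v(M)$ and $\chi_{M^\sigma}(X)=q^{v(M)}\chi_M(X/\delta)$. With $\chi=\chi_L$, $\tilde\chi=\chi_{L'}$ and $c=v(L)$, this gives
\begin{equation}\label{identity}
q^{v(M)}\chi_M\Bigl(\frac{X+c}{\delta}\Bigr)\chi(X)=\tilde\chi(X+v(M))\,\chi_M(X).
\end{equation}
\emph{Any identity \eqref{identity} with $c$ fixed and $\chi\ne0$ fixed forces $\tilde\chi(v(y))\ne0$.} If $(\delta,c)=(1,0)$, this follows on cancelling $\chi_M$. Otherwise the numbers $\xi_0=\xi$, $\xi_{j+1}=(\xi_j+c)/\delta$ are distinct and unlimited, so none is a root of $\chi$. If $\tilde\chi(v(y))=0$, then putting $X=\xi_0,\xi_1,\dots$ in turn shows that $\xi_1,\xi_2,\dots$ are all roots of $\chi_M$. But $\chi_M$ is non-zero and has fixed degree.

Hence $L'y$ is non-zero, of order $v(L')+v(y)$. There are three cases.

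If $\delta\ge2$, then $\sigma y=0$ in $\N$, which is a contradiction.

Suppose that $\delta=1$ and that $q$ is not a root of unity. Then $v(\sigma y)=v(y)$, so $v(L)=v(L')=0$. Comparing leading coefficients and using \eqref{identity} gives $q^\xi=\chi_L(\xi)$. The field generated by $q$ and the coefficients of $\chi_L$ has an absolute value with $|q|>1$ (by Kronecker's theorem when $q$ is algebraic). So the equation fails for all large $\xi$.

Finally let $\delta=q=1$. Put $\pi=p/z-1\ne0$, so that $v(\pi)\ge1$ and $\sigma=\sum_{j\ge0}\pi^j\binom{\theta}{j}$. Let $\Sigma$ be the sum of the terms with $j\le J$, where $J$ is fixed and larger than the order of the operator $L$. The coefficient of $\theta^J$ shows that $c:=v(\Sigma-L)\le Jv(\pi)$. Thus $\sigma-\Sigma$ raises orders by more than $c$. The differential operator
\[
(\Sigma-L')M-M^\sigma(\Sigma-L)=(\Sigma-\sigma)M-M^\sigma(\Sigma-\sigma)
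\]
raises the order of every $z^i$ by more than $c+v(M)$, so its value under $v$ exceeds $c+v(M)$. Therefore $v(\Sigma-L')=c$, and \eqref{identity} holds with this $c$ and with $\chi=\chi_{\Sigma-L}$, $\tilde\chi=\chi_{\Sigma-L'}$. It follows that $(\Sigma-L')y$ has order exactly $c+v(y)$. But it equals $(\Sigma-\sigma)y$, which has larger order.
\end{proof}

We recall that $\LL[\theta]$ and $\K[\theta]$ are principal ideal domains on both sides. A finitely generated $\LL[\theta]$-module $\Omega$ has a torsion submodule $T$ of finite dimension over $\LL$, and $\Omega/T$ is free \cite[Chapter 3]{Jac}. By the cyclic vector lemma \cite[Chapter 2]{PS}, $T\cong\LL[\theta]/\LL[\theta]L$ for some $L\ne0$.

\begin{proposition}\label{nores}
Let $\Omega$ be a fixed finitely generated $\LL[\theta]$-module, $U\subset\K\otimes_\LL\Omega$ a $\theta$-stable subspace, and $\ell:U\to\N$ a $\K$-linear map commuting with $\theta$. Then $\ell=0$ in each of the following cases:
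\begin{enumerate}
\item[(a)] $U$ has finite dimension;
\item[(b)] $\Omega$ has rank one and carries a semilinear action of $\sigma$ with $\theta\sigma=\upsilon\sigma\theta$ and $\sigma\Omega\not\subset T$, the space $U$ is $\sigma$-stable, and $\ell$ commutes with $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The module $\K\otimes(\Omega/T)$ is free, so $U\subset\K\otimes T=\K[\theta]/\K[\theta]L$. Hence $U$ is generated by the class of an operator $M$ with $L=L'M$. Apply Lemma~\ref{indicial}(a) to $y=\ell(M)$.

(b) The relation $\sigma M=M^\sigma\sigma$ shows that $T$ is $\sigma$-stable. By (a), $\ell$ vanishes on $U\cap(\K\otimes T)$. Passing to the quotient, we may assume that $\Omega$ is free on one generator $\varpi$. Then $\sigma\varpi=L\varpi$ with $L\ne0$ fixed. If $U\ne0$, it is generated by some $M\varpi\ne0$. Its stability gives $M^\sigma L\varpi=\sigma(M\varpi)=L'M\varpi$ for some $L'$. Apply Lemma~\ref{indicial}(b) to $y=\ell(M\varpi)$.
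\end{proof}

\section{Principal result}

The notations $E(u)$ and $\rho(u)$ were introduced in Subsection~\ref{framework}.

\begin{theorem}[Multiplicity lemma in all multidegrees]\label{main}
Let $u$ be a finite tuple of Laurent series such that $\rho(u)\le1$ and $u_i(p(z))\in E(u)$ for all $i$. Let $f_1,\dots,f_n\in\kk[[z]]$ be algebraically independent over $\kk(z)$ and differentially algebraic over $E(u)$. Let $0\le s\le n$ be such that $f_1,\dots,f_s$ lie in $E(u)$ and $f_1(p(z)),\dots,f_s(p(z))$ are algebraic over $\kk(z,f_1,\dots,f_s)$.

For every $\eta>0$ there is a constant $K$ with the following property. If $P\ne0$ has degrees at most $d_0,d_1,\dots,d_n\ge1$ in $z,X_1,\dots,X_n$, then
\begin{equation}\label{mainbound}
\ordz P(z,f_1,\dots,f_n)\le K\,d_0d_1\cdots d_n\left(\frac{d_1\cdots d_n}{\min(d_0,\dots,d_s)^s}\right)^{\eta}.
\end{equation}
\end{theorem}

\begin{remark}
The value $s=0$ is always allowed. A larger $s$ records that part of the family forms a closed system, and it reduces the loss.
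\end{remark}

\begin{proof}
Put $E=E(u)$ and $\tilde E=E(u,f)$. Both fields are $\theta$-stable. By the hypotheses and the relation $\theta\sigma=\upsilon\sigma\theta$, the field $E$ and the closure of $\CC(z,f_1,\dots,f_s)$ are $\sigma$-stable. So we may replace $p$ by an iterate and assume \eqref{normal}. We may also assume that $f_i(0)=0$. The $\LL[\theta]$-modules $\LL\otimes\Omega_E$ and $\LL\otimes\Omega_{\tilde E}$ are finitely generated, the first by the $du_i$ and the second by the $du_i$ and $df_i$.

Suppose that the theorem is false. Then there are variable $P$ and $d_0,\dots,d_n$ such that
\[
\Lambda=\frac{v(P(z,f))}{d_0\cdots d_nR^\eta}\ \text{ is unlimited},\qquad\text{where}\quad d_*=\min(d_0,\dots,d_s),\quad R=\frac{d_1\cdots d_n}{d_*^s}\ge1 .
\]
Put $d_i=1$ for $i>n$, and write $\mathbf d=(d_0,d_1,\dots)$.

If $\rho(u)=0$, then $\tilde E$ has a finite transcendence basis beginning with $z,f_1,\dots,f_n$. Proposition~\ref{transfer} gives a separating point for $\A(\tilde E,\mathbf d)$. Its ideal is non-zero, and is $\theta$-stable by \eqref{gap}. So the space $U$ of Corollary~\ref{lin} is $\theta$-stable and $\ell$ commutes with $\theta$. This contradicts Proposition~\ref{nores}(a). From now on $\rho(u)=1$.

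\medskip\noindent\emph{Step 1: coordinates.}
Choose a differentially transcendental $g\in E\cap z\CC[[z]]$. The field $\tilde E$ has a finite transcendence basis $w$ over $\CC(z,g,\theta g,\dots)$. For large $k$, the closure of $\CC(z,w,g,\dots,\theta^{k-1}g)$ contains all the $f_i$ and all the $\theta w_i$. Choose a transcendence basis
\[
x_0=z,\quad x_1=f_1,\ \dots,\ x_n=f_n,\quad x_{n+1},\ \dots,\ x_{N-1}
\]
of this closure in $z\CC[[z]]$, and put $x_{N+j}=\theta^{k+j}g$ for $j\ge0$. Then $(x_i)_{i\ge0}$ is a transcendence basis of $\tilde E$. Let $F$ be the closure of $\CC(x_0,\dots,x_N)$. The derivation
\[
\theta_0=\theta-x_{N+1}\partial_N
\]
sends $x_0,\dots,x_N$ into $F$, and therefore maps $F$ into itself.

Set $\mu=\lceil(\Lambda^{1/2}R^\eta)^{1/(N+1)}\rceil$ and $D_i=\mu d_i$ for all $i$. Then
\begin{equation}\label{mu}
\mu\text{ is unlimited},\qquad R\le\mu^{(N+1)/\eta},\qquad D_0\cdots D_N=o(v(P(x))).
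\end{equation}
By Proposition~\ref{transfer} there is a separating point $(\alpha,m_0)$ for $\A(F,D)$ with $P(\alpha)=0$. It is also separating for the smaller ring $\A_0=\A(F,\mathbf d)$. Its ideal $\fp_0$ in $\A_0$ contains $P(x)\ne0$.

\medskip\noindent\emph{Step 2: there is $b\in\fp_0$ with $\partial_Nb\notin\fp_0$.}
Suppose not. For every $b\in\fp_0$ we then have $\partial_Nb\in\fp_0$, and also $\theta_0b\in\fp_0$ by \eqref{gap}. Apply Corollary~\ref{lin} to $\A_0$. Since $\partial_Nb$ is zero in $\K_m$, we have
\[
\theta(db)=d(\theta b)=d(\theta_0b)+x_{N+1}\,d(\partial_Nb)\qquad\text{in }\K_m\otimes\Omega_{\tilde E}.
\]
The right-hand side lies in $U$, and $\ell$ sends it to $\theta b$. So the finite-dimensional space $U$ is $\theta$-stable and $\ell$ commutes with $\theta$. This contradicts Proposition~\ref{nores}(a).

\medskip\noindent\emph{Step 3: the separating point extends to $\A(\tilde E,D)$.}
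Take $b$ as in Step~2 and put $S=\partial_Nb$, so that $v(S)=o(m_0)$. By induction on $j\ge1$,
\[
\theta^jb=S\,x_{N+j}+T_j,\qquad T_j\in\A_0[x_{N+1},\dots,x_{N+j-1}].
\]
Define successively $\alpha_{N+j}=-T_j(\alpha)/S(\alpha)$. Since $v(\theta^jb)\gtrsim m_0$, induction and \eqref{taylor} give $v(\alpha_{N+j}-x_{N+j})\gtrsim m_0$.

Fix positive integers $J$ and $C$. Clearing denominators, we can write $\alpha_{N+j}=B_j(\alpha)/B_0(\alpha)$ for $1\le j\le J$. Here each $B_j$ lies in the span of a list admissible for $(F,\mathbf d)$, and $B_0$ is a product of fixed powers of $z$ and $S$. For a polynomial $H(X_0,\dots,X_{N+J})$ of degrees at most $CD_i$, put
\[
H^\flat=B_0^{CJ\mu}\,H(x_0,\dots,x_N,B_1/B_0,\dots,B_J/B_0).
\]
Because $D=\mu\mathbf d$, all the $H^\flat$ lie in the span of one list admissible for $(F,D)$. To obtain it, multiply the bounds in the lists of the $B_j$ by $CJ\mu$, and add the pairs $(x_i,CD_i)$ for $i\le N$. Moreover
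\begin{equation}\label{flat}
H^\flat(\alpha)=B_0(\alpha)^{CJ\mu}H(\alpha),\qquad B_0(\alpha)\ne0 .
\end{equation}
If $H(\alpha)\ne0$, then $0\le v(H(\alpha))\le v(H^\flat(\alpha))=o(m_0)$, and hence $v(H(x))=o(m_0)$. As $J$ and $C$ are arbitrary, Lemma~\ref{test} shows that $(\alpha,m_0)$ is separating for $\A(\tilde E,D)$.

\medskip\noindent\emph{Step 4: lowering the degree.}
Take $C=1$ and a fixed $J>(N+1)(1+1/\eta)$. Consider the polynomials $H$ in the variables $X_0,\dots,X_s$ and $X_{N+1},\dots,X_{N+J}$ alone, with
\[
\deg_{X_0}H\le\mu d_0,\qquad \deg_{X_i}H\le\mu d_*\quad(1\le i\le s),\qquad \deg_{X_{N+j}}H\le\mu\quad(1\le j\le J).
\]
They form a space of dimension at least $d_0d_*^s\mu^J$. By Lemma~\ref{size}, the linear map $H\mapsto H^\flat$ has rank
\[
O(D_0\cdots D_N)=O(d_0d_*^sR\mu^{N+1}),
\]
which is $o(d_0d_*^s\mu^J)$ by \eqref{mu}. So some $H\ne0$ has $H^\flat=0$. The series $G=H(x)$ is non-zero, since the $x_i$ are algebraically independent, and $G(\alpha)=0$ by \eqref{flat}.

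\medskip\noindent\emph{Step 5: an ideal stable under both operators.}
Give $E$ a transcendence basis beginning with $z,f_1,\dots,f_s$. Define weights $D'$ by assigning $\mu d_0$ to $z$, $\mu d_*$ to $f_1,\dots,f_s$, and $\mu$ to the remaining elements. Up to a fixed power of $z$, an element of $\A'=\A(E,D')$ is a polynomial in fixed power series, of degree
\begin{itemize}
\item $O(\mu d_0)$ in elements of the closure of $\CC(z)$,
\item $O(\mu d_*)$ in elements of the closure of $\CC(z,f_1,\dots,f_s)$,
\item $O(\mu)$ in arbitrary elements of $E$.
\end{itemize}
These three fields are $\sigma$-stable, so $\A'$ is $\sigma$-stable. It is also $\theta$-stable. It is contained in $\A(\tilde E,D)$ and it contains $G$. Thus $(\alpha,m_0)$ is separating for $\A'$, with a non-zero ideal $\fp'$. By \eqref{gap}, $\fp'$ is stable under $\theta$ and $\sigma$.

\medskip\noindent\emph{Step 6: linearization.}
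Corollary~\ref{lin} requires finite transcendence degree, so we filter $E$. Let $E_i$ be the closure of the field generated over $\CC(z)$ by the derivatives of order at most $i$ of $u$ and of $f_1,\dots,f_s$. Put $\A'_i=\A(E_i,D')$, with weights assigned as in Step~5, and $\fp'_i=\fp'\cap\A'_i$. Then $\A'=\bigcup\A'_i$ and $\theta\fp'_i\subset\fp'_{i+1}$.

Let $\kappa$ be the fraction field of $\A'/\fp'$, and let $U_i\subset\kappa\otimes\Omega_{E_i}$ be the span of $d\fp'_i$. We have $U_i+\theta U_i\subset U_{i+1}$. The Rees ring of $\kappa[\theta]$, filtered by the order of operators, is an Ore extension of a polynomial ring and so is Noetherian. The module $\bigoplus_i\kappa\otimes\Omega_{E_i}$ over it is finitely generated, and hence so is its submodule $\bigoplus_iU_i$. Therefore there is $i_0$ such that
\begin{equation}\label{good}
\fp'_{i_0}\ne0\qquad\text{and}\qquad U_{i+1}=U_i+\theta U_i\quad\text{for all }i\ge i_0 .
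\end{equation}

For $i\ge i_0$, apply Proposition~\ref{sharp} and Corollary~\ref{lin} to $\A'_i$, obtaining $m_i$ and $\ell_i$. The elements of $\fp'_i$ have order $\gtrsim m_i$, and one of them has order $m_i$. In particular $m_i\gtrsim m_{i+1}$.

By \eqref{good}, every element of $d\fp'_{i+1}$ is a linear combination of forms $da$ and $d\theta a$ with $a\in\fp'_i$. All these forms have coordinates in $\A'_{i+1}/\fp'_{i+1}$, so the coefficients can be taken in its fraction field, which embeds in $\K_{m_{i+1}}$. Since $\ell_{i+1}\ne0$, some $a\in\fp'_i$ has $v(a)\sim m_{i+1}$ or $v(\theta a)\sim m_{i+1}$. As $v(\theta a)\ge v(a)\gtrsim m_i$, we conclude that $m_{i+1}\sim m_i$.

So $\K=\K_{m_i}$ and $\N=\N_{m_i}$ do not depend on $i\ge i_0$. The maps $\ell_i$ are determined by $\ell_i(da)=a$, so they are compatible. Together they define a non-zero map $\ell:U\to\N$ on the span $U$ of $d\fp'$ in $\K\otimes\Omega_E$. By Step~5, $U$ is stable under $\theta$ and $\sigma$, and $\ell$ commutes with both.

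The module $\LL\otimes\Omega_E$ has rank one, because $dg$ generates a free submodule of finite codimension. The series $\sigma g$ is differentially transcendental, so $\sigma(dg)$ is not torsion. Proposition~\ref{nores}(b) now gives $\ell=0$, a contradiction.
\end{proof}

\begin{remark}
The assumption $\rho(u)\le1$ is essential to Steps 3 and 4. There the single relation $b(\alpha)=0$ determines all the higher derivatives, so that $N$ does not depend on $J$. When $\rho(u)\ge2$ some derivatives remain free, and this count fails.

The standing assumptions on $p$ and $\kk$ cannot be dropped. Every even series satisfies $f(-z)=f(z)$, and every series over $\mathbb F_2$ satisfies $f(z^2)=f(z)^2$, however lacunary it is.
\end{remark}

\section{Applications}

\subsection{Multiplicity estimates for differential-difference equations}

\begin{proof}[Proof of Theorem~\ref{simple}]
If $u$ is differentially algebraic, so are the $f_i$, and we apply Theorem~\ref{main} with the empty tuple. Otherwise $z,u,\dots,u^{(r)}$ are algebraically independent. Then \eqref{eqn} is a non-trivial algebraic equation for $u(p(z))$, and we apply Theorem~\ref{main} with the single series $u$. In both cases \eqref{mainbound} with $s=0$ gives \eqref{simplebound}.
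\end{proof}

For example, \eqref{eqn} includes the pantograph equation $u'(z)=au(z)+bu(qz)$ and the equation $u'(z)=u(z^2)$. Theorem~\ref{simple} applies to any algebraically independent family chosen among the derivatives of such a series $u$, its iterated integrals, the series $u(p^{\circ j}(z))$, and all differentially algebraic power series.

The theorem also combines the two classical settings. The Eisenstein series $E_2,E_4,E_6$ are differentially algebraic and are algebraically independent over $\CC(z)$ (see \cite{Nes}). The series $u=\sum z^{2^j}$ is differentially transcendental (see \cite{Nis}) and satisfies $u(z^2)=u(z)-z$. So \eqref{simplebound} holds for $E_2,E_4,E_6,u,u',\dots,u^{(k)}$, for every $k$.

\subsection{Zero order estimates for closed functional systems}

\begin{proof}[Proof of Theorem~\ref{closed}]
Apply Theorem~\ref{main} with $u=(f_1,\dots,f_n)$, $s=n$ and $\eta/n$ in place of $\eta$. Take $d_0=\deg_zP+1$ and $d_i=\deg_XP+1$ for $i\ge1$. The last factor of \eqref{mainbound} is then $\max(1,d_1/d_0)^\eta$, which gives \eqref{closedbound}.
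\end{proof}

Let $f$ be any transcendental power series with $f(p(z))$ algebraic over $\kk(z,f)$. Theorem~\ref{closed} applies to $f$. Differentiating the equation shows that it also applies to $f,f',\dots,f^{(n-1)}$ whenever these are algebraically independent over $\kk(z)$.

\subsection{Linear case}

The proof of Theorem~\ref{linear} is independent of Sections 3--5. It uses Fuchs's relation, as in the multiplicity estimates of Bertrand and Beukers \cite{BB}. Here that relation is applied to the algebraic functions that approximate $f$.

\begin{lemma}\label{fuchs}
Let $y_1,\dots,y_k\in\CC[[z]]$ be algebraic, with sum $y\ne0$. Let $Z_j$ be the smooth projective curve with function field $\CC(z,y_j)$. On the disjoint union of the $Z_j$, let $\Delta$ be the degree of $z$, let $B$ be the degree of its ramification divisor, and let $H$ be the sum of the degrees of the $y_j$. Then $v(y)\le2\Delta(B+H+1)$.
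\end{lemma}

\begin{proof}
Let $V$ be the complex vector space spanned by all the branches of all the $y_j$. Its dimension $\nu$ is at most $\Delta$. At each $c\in\mathbb P^1$ it has a basis of Puiseux series with distinct orders $e_{c,1},\dots,e_{c,\nu}$. Their Wronskian with respect to a local parameter has order $w_c=\sum_ie_{c,i}-\binom\nu2$. The monodromy of $V$ is finite, so a power of the Wronskian with respect to $z$ is rational. Changing the parameter at infinity gives Fuchs's relation
\[
\sum_cw_c=-\nu(\nu-1)\le0 .
\]

Let $k_c$ be the number of branches that are ramified or have a pole at $c$, and let $h_c\ge0$ be the largest order of such a pole. Then $\sum k_c\le2B+H$ and $\sum h_c\le H$. The elements of $V$ that are holomorphic at $c$ form a subspace of some dimension $j\ge\nu-k_c$. They provide $j$ orders which are distinct non-negative integers, and the other orders are at least $-h_c$. Hence
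\[
w_c\ge\binom j2-\binom\nu2-\nu h_c\ge-\nu(k_c+h_c).
\]
At $c=0$ one of these integers is $v(y)$, so $w_0\ge v(y)-\nu-\nu(k_0+h_0)$. Summing over $c$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
The only series fixed by $\sigma$ are the constants. Indeed, a fixed series of order $k\ne0$ is the $k$-th power of a uniformizer, which $\sigma$ would multiply by a root of unity, so that $p$ would have finite order. By reduction of order, the kernel of $\mathcal M=\sum a_j\sigma^j$ in $\LL$ therefore has dimension at most $r$ over $\CC$. Its non-zero elements have bounded order.

The order is additive over the factors of $P$, and factors $z-c$ and $X-c$ have bounded order. So it is enough to prove $v(P(z,f))=O(hd^2)$ for irreducible $P$ of degrees $h\ge1$ in $z$ and $d\ge1$ in $X$. The implied constants depend only on $f$ and its equation. We may assume that $v(P(z,f))>4hd$.

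Let $\alpha$ be a Puiseux root of $P$ closest to $f$. For every other root $\alpha'$ we have $v(f-\alpha')\le v(\alpha-\alpha')$. Hence
\[
v(P(z,f))\le v(f-\alpha)+v(P_X(z,\alpha))\le v(f-\alpha)+2hd,
\]
because $P_X=\partial P/\partial X$ is a non-zero function of degree at most $2hd$ on the curve $P=0$. It follows that $v(P_X(z,f))\le2hd$, and Hensel's lemma shows that $\alpha\in\CC[[z]]$.

Put
\[
y=\sum_{j=0}^ra_j\,\sigma^j\alpha-b=\mathcal M(\alpha-f).
\]
Since $\alpha\ne f$, either $v(f-\alpha)$ is bounded and we are done, or $y\ne0$. In the second case $v(y)\ge v(f-\alpha)$. The series $\sigma^j\alpha$ is a root of the numerator of $P(p^{\circ j}(z),X)$, which has degrees $O(h)$ and $d$. Its curve therefore has genus $O(hd)$. On that curve $z$ has degree at most $d$, and $a_j\sigma^j\alpha$ has degree $O(h+d)$. By the Riemann--Hurwitz formula, Lemma~\ref{fuchs} applies with $\Delta=O(d)$, $B=O(hd)$ and $H=O(h+d)$. Thus $v(f-\alpha)=O(hd^2)$, and the theorem follows.
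\end{proof}

\end{document}
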